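\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

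\title[The Cauchy--Kowalevski theorem for nonlinear systems]{A necessary and sufficient condition for the Cauchy--Kowalevski theorem for nonlinear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the evolution systems $\partial_tu=F(t,x,u,\dots,\partial_x^mu)$ for which every Cauchy problem with analytic data has a unique local solution. The size, the order and the space dimension are arbitrary, and $F$ is $C^\infty$ in $t$ and holomorphic in its other arguments. The condition is that $\partial_t^ku$, computed from the system, involves at most $k+O(1)$ space derivatives of $u$. It can be decided in finitely many steps, and it is equivalent to a degree condition on the noncommutative determinant of the linearised system. This extends the theorem of Matsumoto and Yamahara on linear analytic systems to nonlinear ones, and solves the problem of characterising the systems, smooth in time, for which the Cauchy--Kowalevski theorem of Nagumo type holds. The proof rests on a reduction to a system with scalar principal part which involves no division.
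\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the Cauchy problem
\begin{equation}\label{CP}
\left\{\begin{array}{l}
\partial_tu=F(t,x,J^mu),\\
u|_{t=t_0}=\phi,
\end{array}\right.
\qquad J^mu=(\partial_x^\alpha u)_{|\alpha|\le m},
\end{equation}
where $m\ge1$, $t$ varies in an open interval $I\subset\R$, $x\in\C^n$, and $u$ has $N$ components. The function $F:I\times\Omega\to\C^N$ is of class $C^\infty$, and is holomorphic in the variables $(x,(u_\alpha)_{|\alpha|\le m})$, which range over an open set $\Omega$. By a \emph{solution} we mean a function which is holomorphic in $x$, is continuous together with $\partial_tu$, and satisfies the system. Solutions are automatically $C^\infty$. A holomorphic germ $\phi$ at $x_0$ is \emph{admissible} if $(x_0,J^m\phi(x_0))\in\Omega$.

\begin{definition}
The system has the \emph{Cauchy--Kowalevski property} if, for every $t_0\in I$ and every admissible germ $\phi$ at any point $x_0$, the problem \eqref{CP} has exactly one germ of solution at $(t_0,x_0)$.
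\end{definition}

First order systems have this property, by the theorem of Cauchy and Kowalevski \cite{Kow} when $F$ is analytic in $t$ and by that of Nagumo \cite{Nag} in general. The heat equation does not, as Kowalevski observed. For a single linear equation with analytic coefficients the classical restriction on the orders is necessary, by a theorem of Mizohata (see \cite{Miz74,Miz75}, and \cite{Miy74,Kit} for related results).

For systems the order of $F$ says very little. The Leray--Volevich condition, which assigns a different weight to each unknown, is sufficient \cite{Vol,GKL,Rei}, but it is not necessary, and the usual determinant of the symbol gives no criterion either \cite{Miz74}. For \emph{linear} systems with coefficients \emph{analytic in $t$ and $x$}, a necessary and sufficient condition was found by Miyake \cite{Miy79} when $n=1$, and by Matsumoto and Yamahara \cite{MY} for any $n$. It can be expressed through the noncommutative determinant of Sato and Kashiwara \cite{SK}; see Matsumoto \cite{Mat}. These works bring the system to a normal form by a transformation with meromorphic coefficients.

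Two questions remain. The first, raised by Matsumoto and studied in \cite{Mat,MMN}, is to find the corresponding condition for the theorem ``of Nagumo type'', in which the coefficients are only smooth in $t$. The normalising transformation may then become singular on an arbitrary nowhere dense closed set of times, and the maximum principle in $t$ is lost. To our knowledge only special cases have been settled. The second is the nonlinear problem, where the normal form of the linearised operator depends on the solution and its singularities depend on the data. Here we know of no necessary and sufficient condition, even for analytic $F$. We answer both questions.

\subsection{Main results and plan of the proof}

By differentiating the system and eliminating the time derivatives, one finds functions $F_k$ of $t$, $x$ and finitely many space derivatives of $u$ such that
\[
\partial_t^ku=F_k[u]
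\]
for all solutions. Let $\ord F_k\le mk$ be the highest order of a derivative on which $F_k$ really depends. Let $A=\sum_\alpha(\partial F/\partial u_\alpha)\,\partial_x^\alpha$ and let $P=\partial_t-A$ be the linearised operator. Expanding its coefficients in formal power series at a jet $z$, we obtain an operator $P_z$ with a determinant $\det P_z$ in the sense of \cite{SK}. Precise definitions are in Section \ref{sec:weight}. Throughout,
\[
c=(N-1)(m-1).
\]

\begin{theorem}\label{thm:main}
The following conditions are equivalent.
\begin{enumerate}[\quad(i)]
\item The system in \eqref{CP} has the Cauchy--Kowalevski property.
\item The sequence $\ord F_k-k$ is bounded from above.
\item $\ord F_k\le k+c$ for $1\le k\le Nc+1$.
\item $\det P_z$ has degree $N$ for all jets $z$, or equivalently for a dense set of jets.
\end{enumerate}
If $F$ is analytic in all its variables, they are also equivalent to:
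\begin{enumerate}[\quad(i)]
\setcounter{enumi}{4}
\item For every $t_0$ and every admissible $\phi$, the formal power series solution of \eqref{CP} converges.
\end{enumerate}
\end{theorem}

No assumption of constant rank or of genericity is made on $F$ or on $\phi$. For linear systems we can say more. Call an operator \emph{Kowalevskian} if it has the form $\partial_t^M+\sum_{j<M}L_j(t,x,\partial_x)\partial_t^j$ with $\ord L_j\le M-j$.

\begin{theorem}\label{thm:linear}
Let $\omega\subset\C^n$ be open, and let $P=\partial_t-A(t,x,\partial_x)$, where $A$ is an $N\times N$ matrix of operators of order at most $m$ with coefficients $C^\infty$ on $I\times\omega$ and holomorphic in $x$. The following conditions are equivalent.
\begin{enumerate}[\quad(a)]
\item At every $(t_0,x_0)$, for all holomorphic germs $\phi$ and all continuous germs $f$ holomorphic in $x$, the problem $Pu=f$, $u|_{t=t_0}=\phi$ has a unique germ of solution.
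\item The same holds for $f=0$ and for $t_0$ in a dense open subset of $I$.
\item $P^k$ has total order at most $k+c$ for every $k$.
\item $\det P_{(t,x)}$ has degree $N$ for a dense set of points $(t,x)$.
\item There are matrices $Q$, $Q'$ of differential operators, with coefficients in the same class as those of $A$, such that $QP$ and $PQ'$ are Kowalevskian with scalar principal part.
\end{enumerate}
\end{theorem}

Thus the criterion known for analytic coefficients is still the right one for smooth coefficients, and the times at which the normal form degenerates impose no further condition. This is false if $C^\infty$ is replaced by a fixed finite smoothness (Remark \ref{rem:finite}).

The operator $Q$ in (e) plays the role of the cofactor matrix, which D'Ancona and Spagnolo \cite{DS} used to give first order hyperbolic systems a scalar principal part. When $m>1$ the cofactor matrix of the symbol no longer does this, because its commutators are not of lower order. We construct a substitute, and use it for both directions of Theorem \ref{thm:main}. The order of $F_k$ grows at a rational rate $\rho\ge1$, which we call the weight of the system, and conditions (ii)--(iv) all say that $\rho=1$. The proof then runs as follows.

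\begin{enumerate}[\quad Step 1.]
\item The linearisation of $F_k$ involves more and more derivatives of $F$ as $k$ grows. We show that its terms of order at least $\rho k$ involve only a fixed finite number of them. This is the central observation.
\item These terms therefore lie in a Noetherian ring, although the ring of coefficients is not Noetherian. Hilbert's basis theorem gives a monic relation between them.
\item The relation yields a quasilinear system with scalar principal part, in which $\partial_t$ has weight $\rho$, satisfied by every solution of \eqref{CP}.
\item If $\rho=1$, we solve the new system by Nagumo's theorem, and prove that its solution solves the original one.
\item If $\rho>1$, we perturb the data by exponentially small terms of high frequency, and obtain a growth which is incompatible with solvability.
\end{enumerate}

Section \ref{sec:weight} introduces the weight. Steps 1--3 are carried out in Section \ref{sec:reduction}, Step 4 in Section \ref{sec:existence} and Step 5 in Section \ref{sec:instability}. In Section \ref{sec:final} we deduce the two theorems and work out the case $N=m=2$. Appendix \ref{sec:app} contains the linear algebra over skew fields on which the properties of the weight depend.

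\section{The weight of a system}\label{sec:weight}

\subsection{Differential functions}

For $q\ge m$ let $\Omega_q$ be the set of all $(x,(u_\alpha)_{|\alpha|\le q})$ whose projection lies in $\Omega$. Let $\cA_q$ be the algebra of smooth functions on $I\times\Omega_q$ which are holomorphic on $\Omega_q$. We regard $\cA=\bigcup_q\cA_q$ as an algebra of functions on the space $Z$ of infinite jets $z=(t,x,(u_\alpha)_{\alpha\in\N^n})$ over $I\times\Omega$, with the product topology. It carries the commuting derivations
\[
D_j=\partial_{x_j}+\sum_\alpha u_{\alpha+e_j}\cdot\partial_{u_\alpha}\quad(1\le j\le n),\qquad
D_0=\partial_t+\sum_\alpha D^\alpha F\cdot\partial_{u_\alpha},
\]
where $D^\alpha=D_1^{\alpha_1}\cdots D_n^{\alpha_n}$. By definition, $F_k=D_0^ku$.

We write $\cA[\partial_x]\subset\cA[\partial_t,\partial_x]$ for the rings of differential operators defined by $\partial_tg=g\partial_t+D_0g$ and $\partial_{x_j}g=g\partial_{x_j}+D_jg$. Coefficients are written on the left, and $\ord$ denotes the total order. If $B$ is an operator, $D_0B$ is obtained by applying $D_0$ to its coefficients. Square brackets, as in $g[u]$ or $B[u]$, denote evaluation on the jet of a function $u(t,x)$.

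The linearisation of $g\in\cA$ is the row $\ell_g=\sum_\alpha(\partial g/\partial u_\alpha)\partial_x^\alpha$, and $\ord g=\ord\ell_g$. If $\ord g\le q$ and $q\ge m$, then $g\in\cA_q$. With $A=\ell_F$, the symmetry of second derivatives gives
\begin{equation}\label{eq:ell}
\ell_{D_jg}=\partial_{x_j}\ell_g\quad(j\ge1),\qquad \ell_{D_0g}=D_0\ell_g+\ell_gA .
\end{equation}
Hence $\ell_{F_k}=A_k$, where
\begin{equation}\label{eq:Ak}
A_0=\mathrm{Id},\qquad A_{k+1}=D_0A_k+A_kA .
\end{equation}
For linear systems these are the operators which give the Taylor coefficients of the formal solution, as in \cite{Miz74,Miy79}.

\subsection{Growth of the orders}

From here to the end of Subsection \ref{sub:step2}, $A$ may be any $N\times N$ matrix over $\cA[\partial_x]$ of order at most $m$, not necessarily a linearisation. We set $P=\partial_t-A$ and define $A_k$ by \eqref{eq:Ak}, that is, by $A_{k+1}=\partial_tA_k-A_kP$. Left multiplication by $\partial_t$ commutes with right multiplication by $P$, so the binomial theorem gives
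\begin{equation}\label{eq:binom}
A_k=\sum_{j=0}^k(-1)^j\binom kj\partial_t^{k-j}P^j,\qquad
P^k=\sum_{j=0}^k(-1)^j\binom kj\partial_t^{k-j}A_j .
\end{equation}
Summing a telescoping series, we also get
\begin{equation}\label{eq:Qk}
Q_kP=\partial_t^k-A_k,\qquad\text{where } Q_k=\sum_{i<k}\partial_t^{k-1-i}A_i .
\end{equation}

For $z\in Z$, the Taylor map
\[
T_z:\cA\to\C[[y_0,\dots,y_n]],\qquad T_zg=\sum_{\beta\in\N^{n+1}}(D^\beta g)(z)\frac{y^\beta}{\beta!},
\]
is a ring homomorphism which takes $D_j$ to $\partial/\partial y_j$. It extends to operators, and we put $P_z=T_zP$. Let $\K$ be the field of fractions of $\C[[y]]$. The ring $\K[\partial_t,\partial_x]$ has a skew field of fractions, and the principal symbol is a homomorphism from its multiplicative group to that of $\K(\tau,\xi)$. Composing it with the Dieudonn\'e determinant gives $\det P_z$, which is homogeneous in $(\tau,\xi)$; see \cite{SK}. We use only that this determinant is multiplicative, that elementary operations preserve it up to sign, and that for a triangular matrix it is the product of the principal symbols of the diagonal entries.

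\begin{definition}
The \emph{weight} of $A$ is $\rho=\max\{1,\limsup_k\frac1k\ord A_k\}$.
\end{definition}

The next proposition is proved in Appendix \ref{sec:app}.

\begin{proposition}\label{prop:weight}\leavevmode
\begin{enumerate}[\quad(i)]
\item The weight is a rational number in $[1,m]$, with denominator $p\le N$.
\item $\ord A_k\le\rho k+c$ for all $k\ge0$.
\item If $\rho>1$, then $\ord A_k-\rho k$ is also bounded from below.
\item If $\rho=1$, then $\deg\det P_z=N$ for all $z$. If $\deg\det P_z=N$ for a dense set of $z$, then $\rho=1$.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:test}
The weight is $1$ if and only if $\ord A_k\le k+c$ for $k\le Nc+1$.
\end{corollary}

\begin{proof}
Necessity is Proposition \ref{prop:weight}(ii). Conversely, put $k_*=Nc+1$. By \eqref{eq:binom}, $\ord P^k\le k+c$ for $k\le k_*$. Taking products, $\ord P^k\le(1+c/k_*)k+c$ for all $k$, and by \eqref{eq:binom} the same bound holds for $A_k$. Thus $\rho<1+1/N$, and $\rho=1$ by Proposition \ref{prop:weight}(i).
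\end{proof}

\section{Reduction to scalar principal part}\label{sec:reduction}

\subsection{Step 1: The leading terms of $A_k$}

Let $A_k^+$ be the sum of the terms of $A_k$ of order at least $\rho k$. Let $\cR_0\subset\cA$ be the unital $\C$-algebra generated by the finitely many functions $D^\beta a$, where $a$ is a coefficient of an entry of $A$, $\beta\in\N^{n+1}$ and $|\beta|<2c+m$.

\begin{proposition}\label{prop:finite}
For every $k$, all the coefficients of $A_k^+$ belong to $\cR_0$.
\end{proposition}

\begin{proof}
Fix $z\in Z$ and apply $T_z$ to all operators, keeping the same letters. Give $\partial_t,y_0$ the weights $\rho,-\rho$ and give $\partial_{x_j},y_j$ the weights $1,-1$ for $j\ge1$. Let $\wt B$ be the largest weight of a monomial $y^\gamma\partial^\beta$ occurring in the matrix $B$. The commutation relations are homogeneous, so $\wt(BB')\le\wt B+\wt B'$. Proposition \ref{prop:weight}(ii) and \eqref{eq:binom} give
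\[
\wt P^k\le\rho k+c\qquad(k\ge0).
\]
Let $\tilde A$ be obtained from $A$ by deleting the monomials of degree at least $2c+m$ in $y$. Then $Y=A-\tilde A$ satisfies $\wt Y\le-2c$. Put $\tilde P=\partial_t-\tilde A=P+Y$. The difference $\tilde P^k-P^k$ is a sum of products
\[
P^{k_0}YP^{k_1}Y\cdots YP^{k_r},\qquad r\ge1,\quad k_0+\dots+k_r=k-r,
\]
each of weight at most $\rho(k-r)+(r+1)c-2rc<\rho k$. By \eqref{eq:binom}, it follows that $\wt(\tilde A_k-A_k)<\rho k$.

So if $|\alpha|\ge\rho k$, the coefficients of $\partial_x^\alpha$ in $A_k$ and in $\tilde A_k$ agree at $y=0$. The first value is the coefficient of the original operator $A_k$ at the point $z$. The second is a polynomial in the numbers $D^\beta a(z)$, $|\beta|<2c+m$, and this polynomial does not depend on $z$.
\end{proof}

\subsection{Step 2: A monic relation}\label{sub:step2}

The following argument is a variant of the usual Noetherian argument for filtered modules. Some care is needed because $\cR_0$ is not stable under differentiation.

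\begin{proposition}\label{prop:relation}
There are integers $K$ and $q\ge m$ with the following property. For every multiple $M\ge K$ of $p$,
\begin{equation}\label{eq:relation}
A_M=\sum_{j<K}B_jA_j+H,\qquad \ord B_j\le\rho(M-j),\quad \ord H<\rho M,
\end{equation}
where the $B_j\in\cA[\partial_x]$ are scalar operators whose coefficients belong to $\cA_q$ and are polynomials in the derivatives $D^\beta a$ of the coefficients of $A$.
\end{proposition}

\begin{proof}
For $l\ge0$ let $\cR_l$ be the $\cR_0$-module spanned by $1$ and the products $D^{\alpha_1}g_1\cdots D^{\alpha_s}g_s$, where the $g_i$ are among the chosen generators of $\cR_0$, $\alpha_i\in\N^n\setminus\{0\}$ and $\sum|\alpha_i|\le l$. Put $\cR_l=0$ for $l<0$. Each $\cR_l$ is a finitely generated $\cR_0$-module, $\cR_l\cR_{l'}\subset\cR_{l+l'}$, and $D_j\cR_l\subset\cR_{l+1}$ for $j\ge1$. By Leibniz' rule, the sets
\[
\cD_s=\Big\{\sum_\alpha b_\alpha\partial_x^\alpha:\ b_\alpha\in\cR_{s-|\alpha|}\Big\},\qquad s\in\mathbb Z,
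\]
satisfy $\cD_s\cD_{s'}\subset\cD_{s+s'}$. For $j\in p\N$, Propositions \ref{prop:weight}(ii) and \ref{prop:finite} show that $A_j^+$ has entries in $\cD_{\rho j+c}$. Hence the elements of
\[
\cN_s^K=\sum_{j\in p\N,\ j<K}\cD_{s-\rho j}A_j^+
\]
have entries in $\cD_{s+c}$. In particular their order is at most $s+c$.

For $0\le i\le c$, let $\cE_{i,s}^K$ be the set of symbols of degree $s+i$ of those elements of $\cN_s^K$ which have order at most $s+i$. Since $\cD_{s'}\cN_s^K\subset\cN^K_{s+s'}$, the sum $\cE_i^K=\bigoplus_s\cE_{i,s}^K$ is a graded $\cR_0[\xi]$-submodule of $\cR_{c-i}[\xi]^{N\times N}$. The latter is finitely generated over the Noetherian ring $\cR_0[\xi]$, and $\cE_i^K$ increases with $K$. We can therefore fix $K$ such that $\cE_i^{K'}=\cE_i^K$ for all $K'\ge K$ and $0\le i\le c$.

Let $M\ge K$ be a multiple of $p$, and $s=\rho M$. Then $A_M^+\in\cN_s^{M+1}$. By subtracting elements of $\cN_s^K$ we can remove, one after the other, its terms of order $s+c,s+c-1,\dots,s$, without leaving $\cN_s^{M+1}$. This gives $B_j\in\cD_{\rho(M-j)}$ with
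\[
\ord\Big(A_M^+-\sum_{j<K}B_jA_j^+\Big)<\rho M,
\]
where $B_j=0$ if $p$ does not divide $j$. The inequality persists if every $A_j^+$, including $A_M^+$, is replaced by $A_j$. It also persists if we delete from $B_j$ the terms of order less than $\rho(M-j)-c$. The remaining coefficients lie in $\cR_c$, which is contained in some $\cA_q$ with $q$ independent of $M$.
\end{proof}

With the notation of \eqref{eq:Qk}, the relation \eqref{eq:relation} can be written as
\begin{equation}\label{eq:QP}
QP=L,\qquad Q=Q_M-\sum_{j<K}B_jQ_j,\qquad L=\partial_t^M-\sum_{j<K}B_j\partial_t^j-H .
\end{equation}
The operator $Q$ is monic of degree $M-1$ in $\partial_t$. If $\rho=1$, then $L$ is Kowalevskian and has scalar principal part.

\subsection{Step 3: The nonlinear system}

We return to $A=\ell_F$. It now matters that $q$ does not depend on $M$. Fix a multiple $M\ge K$ of $p$ with $\rho M>q$ and $M\ge2$. Write $B_j=\sum_\alpha b_{j\alpha}\partial_x^\alpha$, and define
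\begin{equation}\label{eq:G}
G=F_M-\sum_{j,\alpha}b_{j\alpha}D^\alpha F_j .
\end{equation}

\begin{proposition}\label{prop:reduced}
The functions $b_{j\alpha}$ and the components of $G$ belong to $\cA_{\rho M-1}$. Every solution of the system in \eqref{CP} satisfies
\begin{equation}\label{eq:reduced}
\partial_t^Mu=\sum_{j<M,\ \rho j+|\alpha|\le\rho M}b_{j\alpha}[u]\,\partial_t^j\partial_x^\alpha u+G[u].
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:ell} and \eqref{eq:relation},
\[
\ell_G=H-\sum_{j,\alpha}(D^\alpha F_j)\,\ell_{b_{j\alpha}},
\]
which has order less than $\rho M$. Equation \eqref{eq:reduced} is \eqref{eq:G} evaluated on a solution.
\end{proof}

\section{Existence and uniqueness}\label{sec:existence}

We need the classical theorem in the following form \cite{Nag,Nir,Nis}.

\begin{theorem}[Nagumo]\label{thm:nagumo}
Consider a system
\[
\partial_t^Mu=\Phi\big(t,x,(\partial_t^j\partial_x^\alpha u)_{j<M,\ j+|\alpha|\le M}\big),
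\]
with $\partial_t^ju|_{t=t_0}$, $j<M$, prescribed holomorphic germs at $x_0$. Let $\Phi$ be continuous, and holomorphic in all variables but $t$, near the point determined by the data. Then there is a unique germ of solution at $(t_0,x_0)$ which is of class $C^M$ in $t$ with values in holomorphic functions of $x$. It is smooth if $\Phi$ is smooth, and analytic if $\Phi$ is analytic.
\end{theorem}

\subsection{Step 4: Return to the original system}

If $\rho=1$, Theorem \ref{thm:nagumo} applies to \eqref{eq:reduced}. For analytic $F$ this finishes the matter, since the formal solution of \eqref{CP} solves \eqref{eq:reduced}. For smooth $F$ it gives at first only an error which is flat at $t_0$. To remove it, we show that $Q$ in turn has weight $1$.

Write $Q=\partial_t^{M-1}-\sum_{j<M-1}C_j\partial_t^j$, with $C_j$ a matrix over $\cA[\partial_x]$. Let $A'$ be the associated block companion matrix, so that the equation $Qw=0$ becomes $\partial_tW=A'W$ for $W=(w,\partial_tw,\dots,\partial_t^{M-2}w)$.

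\begin{lemma}\label{lem:Q}
If $A$ has weight $1$, then so has $A'$.
\end{lemma}

\begin{proof}
Divide by the monic operator $Q$ to get $\partial_t^k=S_kQ+X_k$, with $X_k$ of degree at most $M-2$ in $\partial_t$. By \eqref{eq:Ak}, for $0\le i,j\le M-2$ the $(i,j)$ block of $A'_k$ is the coefficient of $\partial_t^j$ in $X_{k+i}$. It is thus enough to show that $\ord X_k-k$ is bounded from above. Multiplying on the right by $P$, we find
\[
\partial_t^kP=S_kL+X_kP,
\]
and $X_kP$ has degree less than $M$ in $\partial_t$. So $S_k$ is the quotient of $\partial_t^kP$ by $L$. As $L$ is Kowalevskian, no step of the division algorithm increases the total order, and $\ord S_k\le k+m-M$. Hence $\ord X_k\le\max\{k,\ k+m-M+\ord Q\}$.
\end{proof}

\begin{theorem}\label{thm:suff}
If $\rho=1$, the system in \eqref{CP} has the Cauchy--Kowalevski property. If moreover $F$ is analytic, the solutions are analytic.
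\end{theorem}

\begin{proof}
Any solution of \eqref{CP} solves \eqref{eq:reduced} with the data
\begin{equation}\label{eq:data}
\partial_t^ju|_{t=t_0}=F_j[\phi]|_{t=t_0},\qquad j<M .
\end{equation}
This proves uniqueness. Conversely, let $u$ be the solution of \eqref{eq:reduced}, \eqref{eq:data} given by Theorem \ref{thm:nagumo}. It is smooth, and it is analytic if $F$ is. We must prove that $w=\partial_tu-F[u]$ vanishes.

For $g\in\cA$ the chain rule gives
\begin{equation}\label{eq:chain}
\partial_{x_j}(g[u])=(D_jg)[u],\qquad\partial_t(g[u])=(D_0g)[u]+\ell_g[u]w .
\end{equation}
By induction on $k$,
\begin{equation}\label{eq:defect}
\partial_t^ku-F_k[u]=\sum_{i<k}\partial_t^{k-1-i}\big(A_i[u]w\big).
\end{equation}
Subtracting \eqref{eq:G}, evaluated on $u$, from \eqref{eq:reduced}, we obtain
\begin{equation}\label{eq:sub}
\partial_t^Mu-F_M[u]=\sum_{j<K}B_j[u]\big(\partial_t^ju-F_j[u]\big).
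\end{equation}
By \eqref{eq:data} and \eqref{eq:defect}, $\partial_t^jw|_{t=t_0}=0$ for $j\le M-2$. By \eqref{eq:defect} and \eqref{eq:sub}, $\partial_t^{M-1}w$ is a linear combination, with smooth coefficients, of derivatives of $w$ of lower order in $t$. Hence $w$ vanishes to infinite order on $t=t_0$.

In the ring of germs at $(t_0,x_0)$ of smooth functions holomorphic in $x$, let $\cI$ be the ideal generated by all derivatives of the components of $w$. Both $\cI$ and $\cI^2$ are stable under differentiation. By \eqref{eq:chain}, $\cI/\cI^2$ is a left $\cA[\partial_t,\partial_x]$-module, on which $g\in\cA$ acts as multiplication by $g[u]$. Denote classes modulo $\cI^2$ by a bar. The class of \eqref{eq:defect} is $Q_k\bar w$, so \eqref{eq:sub} says that $Q\bar w=0$. Equivalently, $(\partial_t-A')\bar W=0$ for $W=(w,\dots,\partial_t^{M-2}w)$.

By Lemma \ref{lem:Q} and \eqref{eq:QP}, applied to $A'$, the operator $\partial_t-A'$ has a Kowalevskian left multiple $L'$, of order $M'\ge1$ say. Thus $L'\bar W=0$. This means that each component of $L'[u]W$ is a finite sum of terms
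\[
g\,\partial^\beta w_a\,\partial^{\beta'}w_b,\qquad\beta,\beta'\in\N^{n+1},
\]
with $g$ smooth and holomorphic in $x$. Choose $l$ such that $|\beta|+|\beta'|\le l$ in all of them, and apply $\partial_t^l$. On the left we get a Kowalevskian operator of order $M'+l$ acting on $W$. On the right we get terms of the same form with $|\beta|+|\beta'|\le2l$. In each of these one of the two derivatives of $w$ has order at most $l$, and we regard the other one as part of the coefficient. So $W$ solves a homogeneous linear Kowalevskian system of order $M'+l$, with zero Cauchy data. By Theorem \ref{thm:nagumo}, $W=0$.
\end{proof}

\section{Instability for weights greater than one}\label{sec:instability}

The use of high frequency data together with Baire's theorem goes back to the classical proofs of necessary conditions, for instance \cite{Miz74,Miz75}. In the nonlinear problem we cannot differentiate the solution with respect to the data, since no regularity of this dependence is assumed. We work with differences of solutions instead. An exponential perturbation is small only in a half-space, so that all estimates have to be made in a half-ball.

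\subsection{A lemma on exponential growth}

Let $\xi\in\C^n$ with $|\xi|=1$, and $0<R\le1$. With $\xi\cdot x=\sum\xi_jx_j$, put
\[
\delta(x)=-\re\,\xi\cdot x,\qquad\Sigma=\{x\in\C^n:\ |x|<R,\ \delta(x)>0\}.
\]

\begin{lemma}\label{lem:growth}
Let $\Gamma$ be a square matrix without non-zero eigenvalues on the imaginary axis, $f_*$ a vector, $\mu\ge1$ an integer and $C_0>0$. Suppose that for every small $r>0$ and all $0<h<h(r)$ there is a function $f(s,x)$, of class $C^1$ in $s\in[-1/h,1/h]$ with values in functions holomorphic near $\overline\Sigma$, such that for $x\in\Sigma$
\begin{gather}
\partial_sf=\sum_{|\alpha|\le\mu}\Gamma_\alpha(s,x)(h\partial_x)^\alpha f,\qquad|\Gamma_\alpha|\le C_0,\quad|\Gamma_0-\Gamma|\le C_0(|x|+r),\label{eq:Ha}\\
|f(0,x)-f_*|\le C_0(|x|+r),\label{eq:Hb}\\
|f(s,x)|\le e^{(4r+\delta(x))/h}.\label{eq:Hc}
\end{gather}
The matrices $\Gamma_\alpha$ may depend on $r$ and $h$. Then $f_*$ belongs to the generalised kernel of $\Gamma$.
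\end{lemma}

\begin{proof}
Let $\theta>0$ be small. We take $r=\theta^3$, then $h$ small depending on $\theta$, and we consider only $|s|\le S=\theta^2/h$. All constants below are independent of $\theta$ and $h$.

For a ball $B(y,2d)\subset\Sigma$ and an integer $k\ge1$ we use the norm
\[
\|g\|=\max_{0\le j<k}e^{-j}\sup_{B(y,\,d+jd/k)}|g| .
\]
Cauchy's inequalities between consecutive balls give, for $|\alpha|\le\mu$,
\begin{equation}\label{eq:cauchy}
\|(h\partial_x)^\alpha g\|\le e\Big(\frac{\mu hk}d\Big)^{|\alpha|}\Big(\|g\|+e^{-k}\sup_{B(y,2d)}|g|\Big).
\end{equation}

\emph{A first bound.} Let $|y|\le R/2$ and $\delta(y)\ge r$. Take $d=\delta(y)/2$ and $k=\lceil12d/h\rceil$. Then $B(y,2d)\subset\Sigma$, and on this ball $|f|\le e^{12d/h}\le e^k$ by \eqref{eq:Hc}. Also $hk/d\le14$ if $h\le r$. So \eqref{eq:Ha} and \eqref{eq:cauchy} give $\|\partial_sf\|\le C(\|f\|+1)$. By \eqref{eq:Hb} and Gronwall's lemma, $|f(s,y)|\le C_1e^{C_1|s|}$. Where $0\le\delta(y)<r$ we have $|f|\le e^{5r/h}$ by \eqref{eq:Hc}. Altogether, for small $h$,
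\[
h\log|f(s,x)|-5r\le C_1\theta^2\qquad(x\in\overline\Sigma,\ |x|\le R/2).
\]

\emph{Improvement near the origin.} For fixed $x'$ with $\xi\cdot x'=0$ and $|x'|\le R/4$, the function
\[
\zeta\mapsto h\log|f(s,x'+\zeta\bar\xi)|-5r
\]
is subharmonic near the half-disc $|\zeta|\le R/4$, $\re\zeta\le0$. It is at most $C_1\theta^2$ there, and it is negative on the diameter by \eqref{eq:Hc}. The harmonic measure of the semicircle at $\zeta$ is $O(|\zeta|)$. Therefore $h\log|f|\le5r+C\theta^2|x|$ for $x\in\Sigma$, $|x|\le R/4$. In particular,
\begin{equation}\label{eq:improved}
|f(s,x)|\le e^{C_2\theta^3/h}=e^{C_2\theta S}\qquad(x\in\Sigma,\ |x|\le4\theta).
\end{equation}

\emph{The dichotomy.} Now take $y=-2\theta\bar\xi$, $d=\theta$ and $k=\lceil S\rceil$. Then $B(y,2d)$ lies in the region of \eqref{eq:improved}, and $hk/d\le2\theta$ for small $h$. If $C_2\theta\le1$, we deduce from \eqref{eq:Ha}, \eqref{eq:Hb} and \eqref{eq:cauchy} that
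\[
\partial_sf=\Gamma f+g,\qquad\|g(s)\|\le C\theta(\|f(s)\|+1),\qquad\|f(0)-f_*\|\le C\theta .
\]
Let $\Pi_0$, $\Pi_+$, $\Pi_-$ be the spectral projections of $\Gamma$ for the eigenvalue $0$ and for the open right and left half-planes. There is $\beta>0$ such that
\[
|e^{s\Gamma}\Pi_0|\le Ce^{\beta|s|/2}\quad(s\in\R),\qquad|e^{s\Gamma}\Pi_\pm|\le Ce^{-2\beta|s|}\quad(\pm s\le0).
\]
If $C_2\theta<\beta$ and $h$ is small, \eqref{eq:improved} gives $\|f(\pm S)\|\le\theta e^{\beta S}$. Put $\Lambda=\max_{|s|\le S}e^{-\beta|s|}\|f(s)\|$, so that $\|g(s)\|\le C\theta(\Lambda+1)e^{\beta|s|}$. From Duhamel's formulae
\begin{align*}
\Pi_0f(s)&=e^{s\Gamma}\Pi_0f(0)+\int_0^se^{(s-s')\Gamma}\Pi_0g(s')\,ds',\\
\Pi_\pm f(s)&=e^{(s\mp S)\Gamma}\Pi_\pm f(\pm S)+\int_{\pm S}^se^{(s-s')\Gamma}\Pi_\pm g(s')\,ds'
\end{align*}
we obtain
\[
e^{-\beta|s|}\|\Pi_0f(s)\|\le C+C\theta(\Lambda+1),\qquad e^{-\beta|s|}\|\Pi_\pm f(s)\|\le C\theta(\Lambda+1).
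\]
For small $\theta$ the sum of these inequalities gives $\Lambda\le C$. The second one, at $s=0$, then yields $|\Pi_\pm f_*|\le C\theta$. Letting $\theta\to0$, we conclude that $\Pi_\pm f_*=0$.
\end{proof}

\subsection{Step 5: Perturbation of the data}

We say that the system is \emph{solvable on compact sets} if, for every $t_0$, every compact convex set $X\subset\C^n$ and every $\phi$ which is holomorphic near $X$ and admissible at all points of $X$, the problem \eqref{CP} has a solution in a neighbourhood of $\{t_0\}\times X$.

This follows from the Cauchy--Kowalevski property. Indeed, cover $X$ by finitely many balls carrying local solutions. On the intersection of two balls, these solutions agree for small $|t-t_0|$, by uniqueness and analytic continuation in $x$. For analytic $F$ it follows in the same way from the convergence of all formal solutions.

\begin{theorem}\label{thm:nec}
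If $\rho>1$, the system in \eqref{CP} is not solvable on compact sets.
\end{theorem}

\begin{proof}
We assume that it is, and construct functions which contradict Lemma \ref{lem:growth}.

\emph{Choice of the point and of the frequency.} By Proposition \ref{prop:weight}, the numbers $\ord A_k-\rho k$ take finitely many values. Let $\gamma$ be the largest value taken infinitely often, and choose $k_0$ with $\ord A_k\le\rho k+\gamma$ for $k\ge k_0$. For such $k$ let $a_k(z,\xi)$ be the symbol of degree $\rho k+\gamma$ of $A_k$. Let $b_j(z,\xi)$ be the symbol of degree $\rho(M-j)$ of $B_j$, with $B_j=0$ for $K\le j<M$. Symbols of non-integral degree are understood to be zero.

Applying the map $B\mapsto D_0B+BA$ to \eqref{eq:relation} $k$ times, we get
\[
A_{M+k}=\sum_{i=0}^k\binom ki\Big(\sum_j(D_0^iB_j)A_{j+k-i}+(D_0^iH)A_{k-i}\Big).
\]
The terms containing an $A_\nu$ with $\nu<k_0$ have order bounded independently of $k$. Of the others, only the terms $B_jA_{j+k}$ can reach the order $\rho(M+k)+\gamma$. So there is $k_1\ge k_0$ with
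\begin{equation}\label{eq:rec}
a_{k+M}=\sum_{j<M}b_ja_{k+j}\qquad(k\ge k_1).
\end{equation}
Fix $l\ge k_1+M$ such that $a_l\ne0$, and so large that
\begin{equation}\label{eq:l}
\ord A_k<\gamma+\rho k+(l-k)\qquad(0\le k<l).
\end{equation}
For $k\ge k_0$ this inequality is automatic. Choose $z_*\in Z$, a unit vector $\xi$ and $\eta\in\C^N$ with $a_l(z_*,\xi)\eta\ne0$. Replacing $\xi$ by $e^{i\vartheta}\xi$ multiplies the roots of
\[
\chi(\tau)=\tau^M-\sum_{j<M}b_j(z_*,\xi)\tau^j
\]
by $e^{i\rho\vartheta}$. We may thus assume that no non-zero root is purely imaginary. After a translation, $z_*$ lies over $(t,x)=(0,0)$.

On vectors $(f_k)_{0\le k<l+M}$ with $f_k\in\C^N$, let $\Gamma$ be the block diagonal matrix which is zero on the first $l$ components, and is the companion matrix of $\chi$, tensored with the identity of $\C^N$, on the last $M$. Put
\[
f_*=(0,\dots,0,\ a_l(z_*,\xi)\eta,\dots,a_{l+M-1}(z_*,\xi)\eta)\ne0 .
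\]
By \eqref{eq:rec}, $f_*$ is the image under $\Gamma^M$ of the vector defined in the same way with $l-M$ in place of $l$ in the indices of the $a_k$. Since $\Gamma^M$ annihilates the generalised kernel of $\Gamma$, the vector $f_*$ does not belong to this generalised kernel.

\emph{A family of bounded solutions.} Let $q'\ge\rho M$ be such that the coefficients of $A_k$, $k<l+M$, belong to $\cA_{q'}$. Let $\phi_*$ be a polynomial whose $q'$-jet at $0$ is that of $z_*$. Choose $R\le1$ and $\varepsilon_0>0$ so that the compact set
\[
\cK=\{(x,U):\ |x|\le2R,\ |U-J^m\phi_*(x)|\le\varepsilon_0\}
\]
is contained in $\Omega$. Let $0<r<\min\{R,\varepsilon_0\}$, and write $\Sigma_r$ for the open $r$-neighbourhood of $\Sigma$. Let $\cU$ be an open ball centred at $\phi_*$ in the Banach space of bounded holomorphic maps $\Sigma_{2r}\to\C^N$, so small that
\begin{equation}\label{eq:close}
|J^{q'}(\phi-\phi_*)|\le r\quad\text{on }\overline{\Sigma_r},\qquad\phi\in\cU .
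\end{equation}
For large integers $\nu$, let $\cU_\nu$ be the set of $\phi\in\cU$ for which \eqref{CP}, with $t_0=0$, has a solution $u$ on $[-1/\nu,1/\nu]\times\Sigma_r$ such that $(x,J^mu)$ stays in $\cK$. These sets cover $\cU$ by our assumption. They are closed in $\cU$ by the theorems of Montel and Arzel\`a--Ascoli. By Baire's theorem, some $\cU_\nu$ has an interior point $\phi$.

Put $E=e^{(\xi\cdot x-3r)/h}$. Then $|E|\le e^{-r/h}$ on $\Sigma_{2r}$, so $\phi+E\eta\in\cU_\nu$ for small $h$. Let $u$ and $u_h$ be solutions as above with data $\phi$ and $\phi+E\eta$. By Cauchy's inequalities and the formula $\partial_t^ku=F_k[u]$, every derivative of $u$ and $u_h$ is bounded on $[-1/\nu,1/\nu]\times\Sigma_{r/2}$, uniformly in $h$.

Both functions solve \eqref{eq:reduced}, and the fibres of $\cK$ are convex. By the mean value formula, $v=u_h-u$ satisfies
\begin{equation}\label{eq:v}
\partial_t^Mv=\sum_{j<M,\ \rho j+|\alpha|\le\rho M}e_{j\alpha}\,\partial_t^j\partial_x^\alpha v .
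\end{equation}
The matrices $e_{j\alpha}$ and each of their $t$-derivatives are bounded uniformly in $h$. Moreover, $e_{j\alpha}=b_{j\alpha}[u]\,\mathrm{Id}$ when $\rho j+|\alpha|=\rho M$, because $b_{j\alpha}$ and $G$ have order less than $\rho M$.

\emph{Rescaling.} For $|s|\le1/h$ and $0\le k<l+M$, define
\[
f_k(s,x)=h^{\gamma+\rho k+(l-k)_+}E^{-1}\,(\partial_t^kv)(h^\rho s,x).
\]
This is where $\rho>1$ enters: the time $t=h^\rho s$ satisfies $|t|\le h^{\rho-1}$, which tends to $0$. In what follows $r$ is fixed and $h\to0$. Since $|E^{-1}|=e^{(3r+\delta(x))/h}$, the bound \eqref{eq:Hc} holds for small $h$.

We have $\partial_sf_k=hf_{k+1}$ for $k<l$, and $\partial_sf_k=f_{k+1}$ for $l\le k<l+M-1$. Differentiating \eqref{eq:v} $l$ times in $t$, we find
\[
\partial_sf_{l+M-1}=\sum_{j,\alpha}\sum_{i=0}^l\binom li h^{\rho(M-j)-|\alpha|+\rho i-(i-j)_+}(\partial_t^ie_{j\alpha})(\xi+h\partial_x)^\alpha f_{j+l-i}.
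\]
The exponent of $h$ is positive, except when $i=0$ and $\rho j+|\alpha|=\rho M$, in which case it is zero. By \eqref{eq:close},
\[
b_{j\alpha}[u](h^\rho s,x)=b_{j\alpha}(z_*)+O(|x|+r)+o(1)
\]
uniformly for $|s|\le1/h$ and $x\in\Sigma$, and the constant in the $O$ does not depend on $r$. Hence \eqref{eq:Ha} holds for small $h$, with $\mu=\rho M$ and with $C_0$ independent of $r$.

Finally, $|E|\le e^{-3r/h}$ on $\Sigma$, and Taylor's formula gives there
\[
\partial_t^kv|_{t=0}=F_k[\phi+E\eta]-F_k[\phi]=A_k[\phi](E\eta)+O(h^{-2mk}|E|^2).
\]
By \eqref{eq:l}, $f_k(0,x)=o(1)$ for $k<l$. For $k\ge l$ we get $f_k(0,x)=a_k[\phi](0,x,\xi)\eta+o(1)$. Together with \eqref{eq:close} this proves \eqref{eq:Hb}, again with a constant independent of $r$. Lemma \ref{lem:growth} now shows that $f_*$ lies in the generalised kernel of $\Gamma$, a contradiction.
\end{proof}

\section{The Cauchy--Kowalevski theorem}\label{sec:final}

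\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\ord F_k=\ord A_k$, Proposition \ref{prop:weight} and Corollary \ref{cor:test} show that each of (ii), (iii), (iv) is equivalent to $\rho=1$. If $\rho=1$, Theorem \ref{thm:suff} gives (i), and also (v) when $F$ is analytic. Each of (i) and (v) implies solvability on compact sets, and therefore $\rho=1$ by Theorem \ref{thm:nec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Here the coefficients of $A_k$ and of $P^k$ depend only on $(t,x)$. By \eqref{eq:binom} and Proposition \ref{prop:weight}, both (c) and (d) are equivalent to $\rho=1$. Clearly (a) implies (b). If (b) holds, we apply Theorem \ref{thm:main} on each component of the dense open set. It follows that the coefficients of $P^k$ of order greater than $k+c$ vanish on a dense set, and so everywhere. This is (c).

Assume (c). Then \eqref{eq:QP} provides $Q$. Formal transposition reverses products and preserves the order, so $-{}^tP=\partial_t+{}^tA$ also satisfies (c). Transposing the identity \eqref{eq:QP} for this operator and adjusting the sign, we obtain $Q'$. This proves (e).

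Assume (e), and let $M$ be the order of $PQ'$. Then $Q'$ has degree $M-1$ in $\partial_t$, because $P$ is monic. By Theorem \ref{thm:nagumo} we can solve $PQ'w=f+A\phi$ with zero Cauchy data, and $u=\phi+Q'w$ solves the problem in (a). The difference of two solutions is smooth, vanishes to infinite order on $t=t_0$ and is annihilated by $QP$. It is therefore zero.
\end{proof}

\begin{remark}
Systems solved for higher time derivatives are covered by taking the lower time derivatives as new unknowns. For a single equation
\[
\partial_t^du=F\big(t,x,(\partial_t^j\partial_x^\alpha u)_{j<d,\ |\alpha|\le m}\big),
\]
the determinant is, up to sign, the principal symbol of the linearised equation. So the Cauchy--Kowalevski property holds if and only if $F$ depends only on derivatives with $j+|\alpha|\le d$. This extends Mizohata's theorem to nonlinear equations which are smooth in time.
\end{remark}

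\subsection{The case $N=m=2$}

Here $c=1$, and only $A_2$ and $A_3$ have to be examined. Let $p_2(z,\xi)$ and $p_1(z,\xi)$ be the homogeneous parts of degree $2$ and $1$ of the symbol of $A$. The operator $A_2=D_0A+A^2$ has order at most $3$ if and only if $p_2^2=0$. Its symbol of degree $3$ is then
\[
s_3=p_2p_1+p_1p_2+\sum_j(\partial_{\xi_j}p_2)D_jp_2,
\]
and $A_3=D_0A_2+A_2A$ has order at most $4$ if and only if $s_3p_2=0$. We have proved the following.

\begin{corollary}\label{cor:22}
A second order $2\times2$ system has the Cauchy--Kowalevski property if and only if, identically in $(z,\xi)$,
\[
p_2^2=0\qquad\text{and}\qquad p_2p_1p_2+\sum_{j=1}^n(\partial_{\xi_j}p_2)(D_jp_2)p_2=0 .
\]
\end{corollary}

\begin{example}
Write $u\wedge v=u_1v_2-u_2v_1$ for $u,v\in\C^2$, and consider
\[
\partial_tu=(u\wedge\Delta u)\,u+B\,\partial_{x_1}u+g(t,x,u),
\]
where $B$ is a constant matrix and $g$ is smooth, and holomorphic in $(x,u)$. We have $p_2=(\xi\cdot\xi)\,\mathsf N$ with $\mathsf Nv=(u\wedge v)u$, and $p_1=\xi_1B$. Since $\mathsf N^2=0$, also $\mathsf N(D_j\mathsf N)\mathsf N=0$, while $\mathsf NB\mathsf N=(u\wedge Bu)\mathsf N$. So the Cauchy--Kowalevski property holds if and only if $B$ is a multiple of the identity. The diagonal entries of $A$ have order two, so the Leray--Volevich condition fails. Moreover the kernel of $\mathsf N$ has no limit at $u=0$, so that $\mathsf N$ cannot be triangularised holomorphically there. Data which vanish somewhere are nevertheless allowed.
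\end{example}

\begin{remark}\label{rem:finite}
In Theorem \ref{thm:linear}, condition (d) does not imply (a) if $C^\infty$ is replaced by $C^\kappa$ with $\kappa$ independent of $m$. Examples of the following type are due to Matsumoto; see \cite{Mat,MMN}. Let $n=1$, $N=2$ and $m>2\kappa+3$. Let $\psi_i\ge0$ be a rescaled bump function of height $i^{-2\kappa-1}$ with support inside $(\frac1{i+1},\frac1i)$, so that $\int\psi_i\asymp i^{-2\kappa-3}$. The operator
\[
A=\begin{pmatrix}0&\sum_{i\text{ even}}\psi_i(t)\\ \sum_{i\text{ odd}}\psi_i(t)&0\end{pmatrix}\partial_x^m
\]
has $C^\kappa$ coefficients. Near every $t\ne0$ it is smooth and triangular, and the determinant of $\partial_t-A$ is $\tau^2$. Take $\phi=\sum_{j\ge1}e^{jx}(1,1)^T/j!$ and $t_0=0$. If (a) held, there would be a $2\pi\sqrt{-1}$-periodic solution near the imaginary axis, up to some time $T>0$. Its $j$-th Fourier coefficient solves an ordinary differential system with non-negative entries. Keep only the contribution of the consecutive bumps in $(0,T)$ with $i\le\varepsilon j^{m/(2\kappa+3)}$. For small $\varepsilon$ each of them gives a factor $j^m\int\psi_i\ge2$. At time $T$ the coefficient is thus at least $2^{\varepsilon j^{m/(2\kappa+3)}-O(1)}/j!$ in size, which is unbounded as $j\to\infty$. This is impossible.
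\end{remark}

\appendix

\section{Linear algebra over the field of operators}\label{sec:app}

We prove Proposition \ref{prop:weight}. The argument is the cyclic vector computation of the order of irregularity of an ordinary differential system (compare \cite{GL}), carried out over a skew field. It takes the place of the normal form used in \cite{MY,Mat}.

Fix $z\in Z$, and apply $T_z$ to all operators. Let $\F$ be the skew field of fractions of the Ore domain $\K[\partial_x]$. The order extends to $\F$, with $\ord(bb')=\ord b+\ord b'$ and $\ord(b+b')\le\max\{\ord b,\ord b'\}$. For $\ord b\le s$ let $\sigma_s(b)\in\K(\xi)$ be the principal symbol of $b$ if $\ord b=s$, and $0$ otherwise. Then $\sigma_s$ is additive and $\sigma_{s+s'}(bb')=\sigma_s(b)\sigma_{s'}(b')$. The derivation $D_0$ extends to $\F$ and does not increase the order.

On the left vector space $\F^N$ of rows, put $\nabla v=D_0v+vA$. Then $\nabla(bv)=(D_0b)v+b\nabla v$, and the rows of $A_k$ are the $\nabla^ke_i$, where $e_1,\dots,e_N$ is the standard basis. For each $i$ there is a least $\nu=\nu_i\le N$ such that
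\[
\nabla^\nu e_i=\sum_{j<\nu}g_j\nabla^je_i,\qquad g_j\in\F .
\]
Set
\[
\Lambda_i=\partial_t^\nu-\sum_{j<\nu}g_j\partial_t^j,\qquad\rho_i=\max\Big\{1,\ \max_{j<\nu}\frac{\ord g_j}{\nu-j}\Big\}.
\]

\begin{lemma}\label{lem:A1}
We have $\ord\nabla^ke_i\le\rho_ik+c$ for all $k$. If $\rho_i>1$, then $\ord\nabla^ke_i-\rho_ik$ is bounded from below. In particular $\rho_i\le m$.
\end{lemma}

\begin{proof}
Write $\nabla^ke_i=\sum_{j<\nu}x_{kj}\nabla^je_i$. With $x_{k,-1}=0$,
\[
x_{k+1,j}=D_0x_{kj}+x_{k,j-1}+x_{k,\nu-1}g_j .
\]
By induction, $\ord x_{kj}\le\rho_i(k-j)$. As $\ord\nabla^je_i\le mj$ and $(m-\rho_i)j\le c$ for $j<\nu$, the upper bound follows.

Put $\bar x_{kj}=\sigma_{\rho_i(k-j)}(x_{kj})$ and $\bar g_j=\sigma_{\rho_i(\nu-j)}(g_j)$. The term $D_0x_{kj}$ does not contribute to $\bar x_{k+1,j}$. So $\sum_j\bar x_{kj}\tau^j$ is the remainder of $\tau^k$ modulo $\tau^\nu-\sum_j\bar g_j\tau^j$ in $\K(\xi)[\tau]$. If $\rho_i>1$, some $\bar g_j$ is non-zero, and this remainder never vanishes. Hence $\max_j\ord x_{kj}\ge\rho_i(k-N)$. The matrix with the independent rows $\nabla^je_i$, $j<\nu$, has a right inverse over $\F$. Therefore $\ord x_{kj}\le\ord\nabla^ke_i+C$ with $C$ independent of $k$, which proves the lower bound. Finally $\ord\nabla^ke_i\le mk$ gives $\rho_i\le m$.
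\end{proof}

\begin{lemma}\label{lem:A2}
We have $\deg\det P_z=N$ if and only if $\rho_i=1$ for all $i$.
\end{lemma}

\begin{proof}
For a monic $\Lambda\in\F[\partial_t]$, let $\epsilon(\Lambda)$ be its total order minus its degree in $\partial_t$. This number is non-negative and is additive under products. Moreover $\epsilon(\Lambda_i)=0$ exactly when $\rho_i=1$.

Let $V_i$ be the smallest $\nabla$-stable subspace containing $e_1,\dots,e_i$, with $V_0=0$. Let $\Lambda_i'$ be the monic operator of least degree $\nu_i'$ such that $\Lambda_i'(\nabla)e_i\in V_{i-1}$. Then $\Lambda_1'=\Lambda_1$, and $\Lambda_i'$ is a right factor of $\Lambda_i$ by Euclidean division. The vectors $\nabla^je_i$, $j<\nu_i'$, form a basis of $\F^N$. If $\Theta$ is the matrix with these rows, then $D_0\Theta+\Theta A=\mathcal C\Theta$, where $\mathcal C$ is block triangular and has the companion matrices of the $\Lambda_i'$ on its diagonal. Thus $\Theta P_z=(\partial_t-\mathcal C)\Theta$. Elementary operations on the companion blocks give
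\[
\deg\det P_z=\sum_i\ord\Lambda_i'=N+\sum_i\epsilon(\Lambda_i').
\]
If all $\rho_i$ are $1$, all $\epsilon(\Lambda_i')$ vanish and the degree is $N$. If the degree is $N$, then $\epsilon(\Lambda_1)=0$, that is $\rho_1=1$. The same applies to every $i$ after reordering the basis.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weight}]
The numbers $\rho_i=\rho_i(z)$ lie in $[1,m]$ and have denominators at most $N$. So they attain a maximum $\rho'$ over $i$ and $z$. We have $\ord A_k=\max_z\ord T_zA_k$. By Lemma \ref{lem:A1}, statements (ii) and (iii) hold with $\rho'$ in place of $\rho$. Hence $\rho=\rho'$, and (i)--(iii) are proved.

The first part of (iv) is now contained in Lemma \ref{lem:A2}. If $\deg\det P_z=N$, the two lemmas show that the coefficients of $A_k$ of order greater than $k+c$ vanish at $z$. These coefficients are continuous. If this happens for a dense set of $z$, they vanish identically, and $\rho=1$.
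\end{proof}

\end{document}
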